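\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{hyperref}

\swapnumbers
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{exam}[subsection]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\bAut}{\mathbf{Aut}}
\newcommand{\bth}{\bm{\theta}}
\newcommand{\dm}{\diamondsuit}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ot}{\otimes}
\newcommand{\lr}[1]{(\!(#1)\!)}
\DeclareMathOperator{\End}{End}
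\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sesq}{Sesq}
\DeclareMathOperator{\Quad}{Quad}
\DeclareMathOperator{\Skew}{Skew}
\DeclareMathOperator{\Pair}{Pair}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\ch}{char}

\title[Semilinear automorphisms of arbitrary order]{Semilinear automorphisms of arbitrary order and quivers with linking forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yang and Yun used quivers with involution to describe the fixed points and eigenspaces of a semilinear automorphism of a classical group, assuming finite order, a tameness condition, and characteristic different from $2$. We remove these three assumptions and allow groups attached to arbitrary central simple algebras with involution. The vertices of the quiver now carry torsion modules over maximal orders, with linking forms. We also compute the signs that separate orthogonal from symplectic factors, and determine exactly when the fixed point group scheme is smooth.
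\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Eigenspaces in classical Lie algebras}
Let $\theta$ be an automorphism of a reductive group $G$. Its fixed point group $H$ acts on each eigenspace of $\theta$ in $\frg=\Lie G$. For $\theta$ of finite order these are the representations studied by Vinberg \cite{V}; see also \cite{RLYG}, and \cite{KY} for cyclic gradings in positive characteristic. For classical $G$, Yun \cite{Y} identified them with spaces of representations of cyclic quivers with involution. Yang and Yun \cite{YY} extended this to automorphisms that move the base field, as happens for loop groups.

Their theorem \cite[Theorem 3.22]{YY} concerns a semilinear similitude $\theta$ of a form over a cyclic Galois algebra $F/k$ of degree $n$. It assumes that a power $\theta^m$ is a scalar, that $m/n$ is invertible in $k$, and that $\ch k\ne2$. For outer automorphisms of unitary groups it does not decide which factors of $H$ are orthogonal and which are symplectic \cite[Proposition 3.23(2)]{YY}. In this paper we remove the three assumptions and settle the question of types.

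Some special cases are classical. The module theory of a semilinear operator goes back to Jacobson \cite{J}. Centralizers of linear isometries were described by Wall \cite{W}, Milnor \cite{M} and Springer--Steinberg \cite{SS}; see \cite{S} for a recent explicit treatment over the real and complex numbers. Unipotent centralizers over algebraically closed fields of characteristic $2$ were determined by Hesselink \cite{He} and Liebeck--Seitz \cite{LS}. In these cases our description of the points of $H$ recovers known results. Failures of smoothness are studied in \cite{Her} and, for quasisemisimple actions, in \cite{ALS}.

\subsection{Convention}
Modules are left modules. Algebraic groups are affine group schemes of finite type and need not be smooth. Fixed points and stabilizers are scheme-theoretic. If $\cE=\End_\Lambda(M)$ is a finite-dimensional algebra over a field $k_0$, then $\GL_{\Lambda/k_0}(M)$ is the $k_0$-group $R\mapsto(\cE\ot_{k_0}R)^\times$. The stabilizer of a form $q$ in this group is written $\bAut(M,q)$. Weil restriction is denoted by $\bR$.

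\subsection{The setup and the main result}\label{ss:setup}
Let $k$ be any field. Let $F$ be a finite \'etale $k$-algebra with an automorphism $\zeta$ of order $n$ such that $F^\zeta=k$. Let $B$ be an Azumaya $F$-algebra, together with an extension of $\zeta$ to a ring automorphism of $B$. Let $V$ be a finitely generated $B$-module and $\theta$ an additive bijection of $V$ with
\[
\theta(av)=\zeta(a)\theta(v),\qquad a\in B,\ v\in V.
\]
No other condition is placed on $\theta$. The group $G$ is the linear group of $V$ in \S\ref{s:lin}, and the isometry group of a Hermitian or quadratic form in \S\ref{s:pol}. We study the fixed point group $H$ and the $H$-modules
\[
\frg(\xi)=\{x\in\frg\mid \theta x\theta^{-1}=\xi x\},\qquad \xi\in F^\times.
\]

The main result is Theorem \ref{th:main}. It describes $(H,\frg(\xi))$ by a quiver with involution whose vertices are the closed points of $\mathbb{G}_{m,k}$. Each vertex $i$ carries a module $M_i$ of finite length over a maximal order $\Delta_i$. A fixed vertex contributes to $H$ the isometry group of a linking form on $M_i$, and a fixed arrow contributes to $\frg(\xi)$ a space of linking forms. Proposition \ref{p:sign} computes the symmetry types. Under the assumptions of \cite{YY} the $M_i$ are vector spaces over division algebras, and we recover the theorem of Yang and Yun with all types determined (Corollary \ref{c:ss}).

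In \S\ref{s:str} we give a necessary and sufficient condition for $H$ to be smooth, and compute its quotient by a natural unipotent subgroup (Theorem \ref{th:str}). In one case, which requires $k$ to be imperfect of characteristic $2$ and $H$ to be non-smooth, we obtain this quotient only after an inseparable quadratic extension. Odd orthogonal groups in characteristic $2$ are treated in Remark \ref{r:odd} but not in \S\ref{s:str}. Triality lies outside our setup. In \S\ref{s:loop} we complete the list of types given in \cite[\S4.1]{YY} for loop Lie algebras.

From \cite{YY} we take the quiver with involution and the idea of viewing $V$ as a module over a skew polynomial ring. The passage from an isometry to a linking form is familiar in knot theory \cite{T,R}. We also use Bak's form parameters \cite{B}, Hermitian Morita theory \cite{K}, and the asymmetry of Cortella and Tignol \cite{CT}. The residual forms of \S\ref{s:str} are modelled on those of dyadic Hermitian lattices, as in \cite{C}. We prove the versions of these tools that we need.

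\subsection{Examples of the setup}
\begin{enumerate}
\item The setting of \cite{YY} has $B=F$ and $\theta^m$ scalar, with $m/n$ invertible.
\item If $B=F=k$, then $\theta$ is any invertible linear operator. It may be unipotent, or have an inseparable minimal polynomial.
\item Taking $V=B$ and $\theta=\zeta$ covers every semilinear automorphism of an Azumaya algebra that has finite order on the centre.
\item Let $F=\CC\lr{t}$, let $\zeta$ multiply $t$ by a root of unity, and let $V=F^d$. We may take $\theta(v)=g\,\zeta(v)$ for any loop $g\in\mathrm{GL}_d(F)$.
\end{enumerate}

\section{Linear case}\label{s:lin}

\subsection{The problem}
In this section $G=\GL_{B/F}(V)$, $\frg=\End_B(V)$ and $H=(\bR_{F/k}G)^{\Ad\theta}$. Let
\[
A=\bigoplus_{j\in\ZZ}B\bth^j,\qquad \bth a=\zeta(a)\bth\quad(a\in B).
\]
Pairs $(V,\theta)$ are the same as $A$-modules of finite dimension over $k$, and $H=\GL_{A/k}(V)$.

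Fix a finite Galois extension $k'/k$ that splits $F$ and $B$. Write $A'=A\ot_kk'$, and similarly for other algebras. Fix a primitive idempotent $p_0\in B'$.

\begin{lemma}\label{l:centre}
There is $u\in B^\times$ with $\zeta^n=\Int(u)$ and $\zeta(u)=u$. For any such $u$, put $b=u^{-1}\bth^n$ and $Z=k[b,b^{-1}]$. Then $A'$ is a matrix algebra over $Z'$ in which $p_0$ has rank one. In particular $A$ is an Azumaya algebra with centre $Z$.
\end{lemma}
\begin{proof}
By Skolem--Noether, $\zeta^n=\Int(u)$ for some $u$. The element $\zeta(u)$ induces the same automorphism, so $\zeta(u)/u\in F^\times$. This ratio has norm $1$ because $\zeta^n(u)=u$. By Hilbert 90 we can rescale $u$ so that $\zeta(u)=u$, and then $b$ is central.

Let $\mathbf e$ be a primitive idempotent of $F'\cong(k')^n$. The conjugates $\bth^j\mathbf e\bth^{-j}$, $0\le j<n$, are orthogonal and add up to $1$. Hence $A'\cong M_n(\mathbf eA'\mathbf e)$. Finally $\mathbf eA'\mathbf e=\mathbf eB'\ot_{k'}Z'$, and $\mathbf eB'$ is a matrix algebra over $k'$.
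\end{proof}

We fix such a $u$. When $B=F$ we take $u=1$, so that $b$ acts on $V$ as $\theta^n$.

\subsection{Classification of $A$-modules}\label{ss:local}
Let $I$ be the set of maximal ideals of $Z$. For $i\in I$, let $\cO_i$ be the completion of $Z$ at $i$, with uniformizer $\pi_i$, fraction field $K_i$ and residue field $L_i$. Let $b_i\in L_i$ be the image of $b$, and put $A_i=A\ot_Z\cO_i$.

The quotient $A_i/\pi_iA_i$ is a matrix algebra over a central division $L_i$-algebra $D_i$. Matrix units lift to the complete ring $A_i$. Choose a primitive idempotent $p_i\in A_i$ and put
\[
\Delta_i=p_iA_ip_i,\qquad \cT_i=(\Delta_i\ot_{\cO_i}K_i)/\Delta_i .
\]
Then $A_i$ is a matrix algebra over $\Delta_i$, all its primitive idempotents are conjugate, and $\Delta_i/\pi_i\Delta_i=D_i$. Every nonzero element of $\Delta_i$ is a unit times a power of $\pi_i$. So $\Delta_i$ is the maximal order of a division algebra, and its modules of finite length are direct sums of the modules $\Delta_i/\pi_i^l\Delta_i$.

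Let $V=\bigoplus_iV_i$ be the primary decomposition over $Z$, and put $M_i=p_iV_i$. By Morita equivalence, $V\mapsto(M_i)$ identifies finite-dimensional $A$-modules with families of $\Delta_i$-modules of finite length, almost all zero.

\subsection{The quiver $Q_\xi$}
Let $\xi\in F^\times$ and $\nu=\Nm_{F/k}(\xi)$. Let $\alpha$ be the automorphism of $A$ that fixes $B$ and sends $\bth$ to $\xi^{-1}\bth$. Then $\alpha(b)=\nu^{-1}b$. Put $i^+=\alpha(i)$; the roots of $i^+$ are those of $i$ multiplied by $\nu$. The quiver $Q_\xi$ has vertex set $I$ and one arrow $e:i\to i^+$ for each $i$.

For each arrow choose $g_e\in A_{i^+}^\times$ that conjugates $\alpha(p_i)$ to $p_{i^+}$. We regard $M_{i^+}$ as a $\Delta_i$-module through the isomorphism $\Int(g_e)\circ\alpha:\Delta_i\to\Delta_{i^+}$.

\begin{prop}\label{p:lin}
There are compatible isomorphisms
\[
H\cong\prod_{i\in I}\GL_{\Delta_i/k}(M_i),\qquad
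\frg(\xi)\cong\bigoplus_{e:i\to i^+}\Hom_{\Delta_i}(M_i,M_{i^+}).
\]
\end{prop}
\begin{proof}
The first follows from \S\ref{ss:local}. An element $x\in\End_B(V)$ lies in $\frg(\xi)$ exactly when $x(av)=\alpha(a)x(v)$ for all $a\in A$. Such an $x$ maps $V_i$ to $V_{i^+}$, and by Morita equivalence this map is the same as the $\Delta_i$-linear map $g_ex|_{M_i}:M_i\to M_{i^+}$. The identification is $H$-equivariant because $H$ commutes with $g_e$.
\end{proof}

\section{Polarized case}\label{s:pol}

\subsection{Forms}\label{ss:forms}
Let $(\Lambda,*)$ be a ring with involution. A \emph{value module} is a $\Lambda$-bimodule $E$ with an additive involution $\dagger$ such that $(aya')^\dagger=a'^*y^\dagger a^*$. Put
\[
\Gamma^{\min}(E)=\{y-y^\dagger\mid y\in E\},\qquad \Gamma^{\max}(E)=\{y\in E\mid y^\dagger=-y\}.
\]
A \emph{form parameter} is a subgroup $\Gamma$ between these two that is stable under all maps $y\mapsto aya^*$.

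For a $\Lambda$-module $M$, let $\Sesq(M,E)$ be the group of biadditive maps $f:M\times M\to E$ with $f(av,a'v')=af(v,v')a'^*$. Put $f^\dagger(v,v')=f(v',v)^\dagger$. We use two further groups of forms.
\begin{enumerate}
\item $\Skew(M,E,\Gamma)$ consists of the $f=-f^\dagger$ with $f(v,v)\in\Gamma$ for all $v$.
\item $\Quad(M,E,\Gamma)$ consists of the pairs $q=(h,\mu)$, where $h=h^\dagger$ is sesquilinear and $\mu:M\to E/\Gamma$ satisfies
\begin{gather}
\mu(v+v')=\mu(v)+\mu(v')+h(v,v'),\qquad h(v,v)=\mu(v)+\mu(v)^\dagger,\label{mu1}\\
\mu(av)=a\mu(v)a^*\qquad(a\in\Lambda).\label{mu2}
\end{gather}
\end{enumerate}
We call $q$ nondegenerate if $h$ is. A sesquilinear form $f$ gives a quadratic form $[f]=(f+f^\dagger,\ v\mapsto f(v,v))$. We have $[f^\dagger]=[f]$, and the kernel of $f\mapsto[f]$ is $\Skew(M,E,\Gamma)$.

Given \eqref{mu1}, the elements $a$ for which \eqref{mu2} holds for all $v$ form a subring. Indeed, if $y$ represents $\mu(v)$, then $aya'^*+a'ya^*\equiv ah(v,v)a'^*$ modulo $\Gamma$. So it suffices to check \eqref{mu2} on ring generators.

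A form $h=h^\dagger$ is \emph{even} if every $h(v,v)$ can be written as $y+y^\dagger$. For $\Gamma=\Gamma^{\max}$, a quadratic form is the same as an even form. Suppose that a central $z\in\Lambda$, acting in the same way on both sides of $E$, satisfies $z+z^*=1$. Then
\begin{equation}\label{z}
y=zy\pm(zy)^\dagger\quad\text{whenever } y^\dagger=\pm y .
\end{equation}
In that case $\Gamma^{\min}=\Gamma^{\max}$, and every $h=h^\dagger$ is even.

We fix one of the two symbols $\min$ and $\max$ for the rest of the paper. We write $\Gamma(E)$ for the corresponding parameter and omit it from the notation.

\subsection{Polarization}
Let $\sigma$ be an involution of $B$ that commutes with $\zeta$. Put $k_0=k^\sigma$, fix $\epsilon=\pm1$, and make $B$ a value module by $y^\dagger=\epsilon\sigma(y)$.

Let $c\in(F^\sigma)^\times$. A $B$-valued form $f$ on $V$ has \emph{multiplier $c$} if $f(\theta v,\theta v')=c\,\zeta(f(v,v'))$. For a quadratic form we also require $\mu(\theta v)=c\,\zeta(\mu(v))$. This defines $k_0$-vector spaces $\Sesq_c(V)$, $\Skew_c(V)$ and $\Quad_c(V)$. A \emph{polarization} is a nondegenerate $q=(h,\mu)\in\Quad_c(V)$.

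Write $g^\star$ for pullback of forms along an endomorphism $g$. The map $g\mapsto g^\star$ is quadratic, so it extends uniquely to all scalar extensions and defines an action of the linear group scheme. In particular, a linear map between spaces of forms that commutes with all pullbacks is equivariant for this group scheme. Putting $f_x(v,v')=h(xv,v')$, we have
\begin{equation}\label{taylor}
(1+x)^\star q=q+[f_x]+x^\star q.
\end{equation}
Let $G$ be the stabilizer of $q$ in $\GL_{B/F^\sigma}(V)$. By \eqref{taylor}, $\frg=\{x\mid[f_x]=0\}$.

\begin{exam}
Let $B=F$. If $\sigma\ne\id$, then $G$ is a unitary group. If $\sigma=\id$, then $(\epsilon,\Gamma)=(1,\Gamma^{\min})$ gives orthogonal groups and $(-1,\Gamma^{\max})$ gives symplectic groups.

For general $B$, take $V=B$, $\theta=\zeta$ and $\epsilon=c=1$. Let $q=[f]$ with $f(v,v')=va\sigma(v')$, where $a+\sigma(a)=1$. With $\Gamma^{\max}$ we get the isometry group of $(B,\sigma)$. With $\Gamma^{\min}$ in characteristic $2$ and $\sigma|_F=\id$, the class of $a$ is a quadratic pair \cite[\S5]{KMRT}; if $\zeta$ preserves it, we get its orthogonal group. So the orthogonal, symplectic and unitary groups of all central simple algebras with involution (or quadratic pair) are included.
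\end{exam}

\subsection{The problem}\label{ss:prob}
Let $H=(\bR_{F^\sigma/k_0}G)^{\Ad\theta}$. This is the stabilizer of $q$ in $\GL_{A/k_0}(V)$.

If $0\ne x\in\frg(\xi)$, then $x$ and $\xi x$ both lie in $\frg$, so $(\xi-\sigma(\xi))x=0$. The annihilator of $x$ in $F$ is a proper $\zeta$-stable ideal, hence zero. We therefore assume $\xi\in(F^\sigma)^\times$.

The form $f_x$ has multiplier $c/\xi$ if and only if $\theta x\theta^{-1}=\xi x$. Hence $x\mapsto f_x$ is an isomorphism
\begin{equation}\label{gxi}
\frg(\xi)\cong\Skew_{c/\xi}(V),
\end{equation}
where $g\in H$ acts on the right side by $(g^{-1})^\star$. So both $H$ and $\frg(\xi)$ are governed by forms with a given multiplier. In \S\S\ref{ss:inv}--\ref{p:transfer} we study these for arbitrary $c$, and afterwards we apply the result to $c$ and to $c/\xi$.

\subsection{Involutions of $A$}\label{ss:inv}
Extend $\sigma$ to an involution $*=*_c$ of $A$ by $\bth^*=\bth^{-1}c$. Then
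\[
\bth a\bth^*=c\,\zeta(a)\quad(a\in B),\qquad b^*=\gamma_c\,b^{-1}\quad\text{for some }\gamma_c\in k_0^\times .
\]
For $B=F$ we have $\gamma_c=\Nm_{F/k}(c)$. Let $\iota_c$ be the involution induced on $I$.

A fixed point $i$ of $\iota_c$ is \emph{ramified for $c$} if $*$ is trivial on $L_i$, and \emph{unramified} otherwise. Thus $i$ is ramified exactly when $\sigma|_k=\id$ and $b_i^2=\gamma_c$.

\subsection{The asymmetry}
Suppose that $\sigma|_k=\id$. The group $\langle\zeta\rangle$ acts simply transitively on the geometric points of $F$ and commutes with $\sigma$. So $\sigma|_F=\zeta^r|_F$ with $r=0$ or $r=n/2$, and $\rho=\zeta^r\sigma$ is an $F$-linear anti-automorphism of $B$.

On a matrix factor of $B'$ write $\rho(a)=g\,{}^ta\,g^{-1}$, and put $u_\rho=g\,{}^tg^{-1}$. Then $\rho^2=\Int(u_\rho)$. As $p$ runs over the primitive idempotents of this factor, the lines $pB'\rho(p)$ are those spanned by the matrices $v\,{}^tv\,g^{-1}$, for nonzero column vectors $v$. It follows that $u_\rho$ is the unique element with
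\begin{equation}\label{asym}
\rho(y)=u_\rho y\quad\text{for all primitive idempotents $p$ and all } y\in pB'\rho(p).
\end{equation}
By uniqueness, $u_\rho$ lies in $B$ and is fixed by $\zeta$. This is the asymmetry of \cite{CT}.

If $r=0$, then $u_\rho=\pm1$; for $\ch k\neq2$ it is $1$ when $\sigma$ is orthogonal and $-1$ when $\sigma$ is symplectic. If $r=n/2$, then $\rho^2=\zeta^n$, and \emph{we take $u=u_\rho$ in Lemma \ref{l:centre}}. Note that $u_\rho=1$ if $B=F$. Define $\lambda_c\in Z^\times$ by
\begin{equation}\label{lambda}
\lambda_c=\begin{cases}u_\rho&\text{if } r=0,\\ \Nm_{F^\sigma/k}(c)\,b^{-1}&\text{if } r=n/2.\end{cases}
\end{equation}

\begin{lemma}\label{l:w0}
Suppose $\sigma|_k=\id$. The $Z'$-module $p_0A'p_0^*$ has a basis element $w_0$ with $w_0^*=\lambda_cw_0$. In particular $\lambda_c\lambda_c^*=1$.
\end{lemma}
\begin{proof}
The part of $p_0A'p_0^*$ of degree $j$ is $p_0B'\zeta^j\sigma(p_0)\bth^j$. It is a line if $j\equiv r\pmod n$, and zero otherwise. So $w_0=y\bth^r$ is a basis element for any nonzero $y\in p_0B'\rho(p_0)$. Put $c_r=\prod_{j=1}^r\zeta^{-j}(c)$. By \eqref{asym},
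\[
w_0^*=(\bth^{-1}c)^r\sigma(y)=c_r\bth^{-2r}\rho(y)\bth^r=c_r\bth^{-2r}u_\rho w_0=\lambda_cw_0 .\qedhere
\]
\end{proof}

\subsection{Involutions of the local algebras}
Let $j=\iota_c(i)$. Then $p_j^*$ is a primitive idempotent of $A_i$. So $p_iA_ip_j^*$ is free of rank one over $\Delta_i$, and any of its elements $w$ not divisible by $\pi_i$ has an inverse $w^-\in p_j^*A_ip_i$, meaning that $ww^-=p_i$ and $w^-w=p_j^*$. Such a $w$ defines an anti-isomorphism
\[
\delta:\Delta_j\to\Delta_i,\qquad \delta(a)=wa^*w^- .
\]
If $j\ne i$, choose any $w$. Let $\Pair_c(M_i,M_j)$ be the space of biadditive maps $f:M_i\times M_j\to\cT_i$ with $f(av,a'v')=af(v,v')\delta(a')$.

If $j=i$, put $\omega=1$ when $i$ is unramified, and $\omega=-\epsilon\lambda_c$ when $i$ is ramified.

\begin{lemma}\label{l:w}
Let $i=\iota_c(i)$. We can choose $w$ with $-\epsilon w^*=\omega w$. Then $\delta$ is an involution of $\Delta_i$ that extends $*$ on $\cO_i$. If $i$ is ramified and $\ch k\ne2$, the induced involution $\bar\delta$ of $D_i$ is orthogonal.
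\end{lemma}
\begin{proof}
Consider the involution $\phi(y)=-\epsilon\omega^{-1}y^*$ of $p_iA_ip_i^*$. We need a fixed element $w$ that is not divisible by $\pi_i$. For such a $w$ we have $\phi(aw)=\delta(a)w$, so $\delta^2=\id$.

Suppose $i$ is unramified. Choose $a\in\cO_i$ such that $a-a^*$ is a unit, and let $y$ be a generator of $p_iA_ip_i^*$. The elements $w_1=y+\phi(y)$ and $w_2=ay+a^*\phi(y)$ are fixed, and $w_2-a^*w_1=(a-a^*)y$. So one of them is not divisible by $\pi_i$.

Suppose $i$ is ramified, so that $\phi(y)=\lambda_c^{-1}y^*$. Taking fixed points commutes with the extension $k'/k$. Complete $A'$ at a prime above $i$; this prime is again ramified. In the completion $C$, write $p_i$ as a sum of $d=\deg D_i$ orthogonal primitive idempotents $p'_s=g_sp_0g_s^{-1}$. By Lemma \ref{l:w0}, the rank one module $p'_sCp_s'^*$ is generated by the $\phi$-fixed element $g_sw_0g_s^*$. This proves that $w$ exists.

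Moreover $\phi$ interchanges $p'_sCp_t'^*$ and $p'_tCp_s'^*$. Modulo $\pi_i$ its fixed space therefore has dimension $d(d+1)/2$. For $\ch k\ne 2$ this means that $\bar\delta$ is orthogonal.
\end{proof}

For $i=\iota_c(i)$ we fix such a $w$. Let $\cT_{i,c}$ be the value module $\cT_i$ over $(\Delta_i,\delta)$ with involution
\[
y^\dagger=\omega\,\delta(y).
\]
We call forms with values in $\cT_{i,c}$ \emph{linking forms}. None of these choices depends on $V$.

\begin{prop}\label{p:transfer}
Let $\cF$ stand for $\Quad$ or $\Skew$. For every finite-dimensional $A$-module $V$ there is a $k_0$-linear isomorphism
\[
\cF_c(V)\cong\bigoplus_{\{i,j\},\ j=\iota_c(i)\ne i}\Pair_c(M_i,M_j)\ \oplus\bigoplus_{i=\iota_c(i)}\cF(M_i,\cT_{i,c}).
\]
It commutes with pullback along $A$-linear maps. A form is nondegenerate if and only if all its components are. The component in $\Pair_c(M_i,M_j)$ is equivalent to the restriction of the form to $V_i\times V_j$, and this restriction can be any pairing with multiplier $c$.
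\end{prop}
\begin{proof}
\emph{Step 1: from $B$ to $A$.} Let $\hat A=\prod_{j\in\ZZ}B\bth^j$. It is a value module over $(A,*)$ with $y^\dagger=\epsilon y^*$. Let $\ct:\hat A\to B$ be the constant term. For $f\in\Sesq_c(V)$ put
\[
\hat f(v,v')=\sum_{j\in\ZZ}\bth^{-j}f(\theta^jv,v').
\]
This is $A$-linear in $v$ and $\sigma$-semilinear over $B$ in $v'$. The multiplier condition gives $\hat f(\theta v,\theta v')=\bth\hat f(v,v')\bth^*$. So $\hat f\in\Sesq(V,\hat A)$. Composition with $\ct$ is inverse to $f\mapsto\hat f$, and commutes with $\dagger$.

The involution interchanges $B\bth^j$ and $B\bth^{-j}$. Hence $\Gamma(\hat A)$ consists of the $y=-y^\dagger$ with $\ct(y)\in\Gamma(B)$, and $\Skew_c(V)\cong\Skew(V,\hat A)$. For the same reason, $y\mapsto(y+y^\dagger,\ct y)$ identifies $\hat A/\Gamma(\hat A)$ with
\[
\{(y_1,y_2)\in\hat A\times B/\Gamma(B)\mid y_1=y_1^\dagger,\ \ct(y_1)=y_2+y_2^\dagger\}.
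\]
For $(h,\mu)\in\Quad_c(V)$ we must therefore put $\hat\mu(v)=(\hat h(v,v),\mu(v))$. This satisfies \eqref{mu1}. It satisfies \eqref{mu2} for $a\in B$ and $a=\bth^{\pm1}$, and hence for all $a\in A$. Thus $\Quad_c(V)\cong\Quad(V,\hat A)$.

\emph{Step 2: torsion values.} Let $T\subset\hat A$ be the $Z$-torsion submodule. Every sesquilinear form on $V$ takes values in $T$. The $Z$-module $\hat A$ is the sum of the $k(b)$-vector spaces $A\ot_Zk\lr{b}$ and $A\ot_Zk\lr{b^{-1}}$, whose intersection is $A$. So $\hat A/T$ is divisible and torsion free, that is, a $k(b)$-vector space.

Since $*$ is nontrivial on the field $k(b)$, there is $z\in k(b)$ with $z+z^*=1$. Apply \eqref{z} to $\hat A/T$. It shows that $y+y^\dagger\in T$ implies $y\in T+\Gamma^{\min}(\hat A)$. It also shows that $y-y^\dagger\in T$ implies $y-y^\dagger\in\Gamma^{\min}(T)$. Thus $\Gamma(T)=T\cap\Gamma(\hat A)$, and every $\hat\mu(v)$ has a representative in $T$. We conclude that $\cF(V,\hat A)=\cF(V,T)$.

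For $y\in A\ot_Zk(b)$, let $y_+$ and $y_-$ be its expansions in $b$ and in $b^{-1}$. The map $y\mapsto y_+-y_-$ induces an isomorphism of bimodules
\[
(A\ot_Zk(b))/A\cong T.
\]
It is onto because, if $0\ne a\in Z$ kills the difference of two Laurent series, then their products with $a$ are one and the same element of $A$. Since $*$ interchanges the two expansions, the involution of $T$ becomes $y^\dagger=-\epsilon y^*$ on the left side.

\emph{Step 3: localization.} We have $T=\bigoplus_iT_i$ with $T_i=(A_i\ot K_i)/A_i$, and $\dagger$ maps $T_i$ to $T_{\iota_c(i)}$. A sesquilinear form pairs $V_i$ only with $V_{\iota_c(i)}$, and this pairing has values in $T_i$.

Let $v\in V_i$. Apply \eqref{mu2} to $a\in Z$ that is close to $1$ at $i$ and close to $0$ at a suitable finite set of other primes. We find that $\hat\mu(v)\in T_i/\Gamma(T_i)$ if $\iota_c(i)=i$, and that $\hat\mu(v)=0$ otherwise. So $\cF(V,T)$ is a direct sum over the orbits of $\iota_c$. A fixed point contributes $\cF(V_i,T_i)$.

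For an orbit $\{i,j\}$ with $i\ne j$, both parameters of $T_i\oplus T_j$ are equal to $\{y-y^\dagger\mid y\in T_i\}$. An arbitrary sesquilinear pairing $f:V_i\times V_j\to T_i$, extended by zero, then corresponds to $[f]$ in $\Quad$ and to $f-f^\dagger$ in $\Skew$. Every form on $V_i\oplus V_j$ arises uniquely in this way.

\emph{Step 4: Morita equivalence.} Let $j=\iota_c(i)$. Choose matrix units $p_{st}$ in $A_i$ with $p_{11}=p_i$, and likewise in $A_j$. Each $v\in V_i$ is uniquely a sum $\sum_sp_{s1}v_s$ with $v_s\in M_i$. The formula
\[
f(v,v')=\sum_{s,t}p_{s1}f(v_s,v'_t)p_{t1}^*
\]
shows that pairings $V_i\times V_j\to T_i$ are the same as pairings $M_i\times M_j\to p_iT_ip_j^*$.

Let $j=i$. An element $y=-y^\dagger$ lies in $\Gamma(T_i)$ exactly when each $p_{1s}yp_{1s}^*$ lies in $p_i\Gamma(T_i)p_i^*=\Gamma(p_iT_ip_i^*)$. So restriction to $M_i$ is bijective on $\Skew$. On $\Quad$ it has the inverse
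\[
\mu(v)=\sum_sp_{s1}\mu(v_s)p_{s1}^*+\sum_{s<t}p_{s1}h(v_s,v_t)p_{t1}^* .
\]
Indeed this formula satisfies \eqref{mu1}, and it satisfies \eqref{mu2} for the generators $p_{s1}ap_{1t}$, $a\in\Delta_i$.

Finally, $y\mapsto yw$ identifies $\cT_i$ with $p_iT_ip_j^*$. When $j=i$ we have $(yw)^\dagger=-\epsilon w^*y^*=\omega\delta(y)w$, so the value module is $\cT_{i,c}$. Each step commutes with pullback and respects radicals.
\end{proof}

\subsection{Shape of $Q_\xi$ with involution}
We return to a polarization with multiplier $c$, and write $i^\dm=\iota_c(i)$. Since $*_{c/\xi}=*_c\circ\alpha$, we have
\begin{equation}\label{dihedral}
\iota_{c/\xi}(i)=(i^+)^\dm .
\end{equation}
As $\iota_{c/\xi}$ is an involution, $\dm$ reverses arrows: $e:i\to i^+$ is sent to $e^\dm:(i^+)^\dm\to i^\dm$. The fixed arrows are those whose source is fixed by $\iota_{c/\xi}$. The pair $(Q_\xi,\dm)$ depends only on $(k,\sigma|_k,\gamma_c,\nu)$.

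If $\nu$ is a root of unity, the components of $Q_\xi$ are cycles, and we get the four shapes of \cite{YY}. Either two cycles are interchanged, or a cycle is reflected with two fixed vertices (VV), one fixed vertex and one fixed arrow (VE), or two fixed arrows (EE).

If $\nu$ is not a root of unity, then $\alpha$ acts freely on $I$, because it multiplies the constant term of the monic polynomial of $i$ by $\nu^{\deg i}$. The components are then infinite lines, and there are three more shapes. Either two lines are interchanged, or a line is reflected in a vertex, or a line is reflected in an arrow.

In the next theorem, one member is chosen in each pair $\{i,i^\dm\}$ or $\{e,e^\dm\}$, and an arrow $e$ is written $i\to i^+$.

\begin{theorem}\label{th:main}
Let $k$ be any field, and let $\theta$ be any semilinear automorphism as in \S\ref{ss:setup}, with a polarization $q$ of multiplier $c$.
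\begin{enumerate}
\item The groupoid of such triples $(V,\theta,q)$ is equivalent to the groupoid of the following data: $\Delta_i$-modules $M_i$ of finite length, almost all zero; a perfect pairing in $\Pair_c(M_i,M_{i^\dm})$ for each pair with $i\ne i^\dm$; and a nondegenerate $q_i\in\Quad(M_i,\cT_{i,c})$ for each $i=i^\dm$.
\item There is an isomorphism of group schemes over $k_0$
\[
H\cong\prod_{\{i,i^\dm\},\ i\ne i^\dm}\GL_{\Delta_i/k_0}(M_i)\ \times\prod_{i=i^\dm}\bAut(M_i,q_i).
\]
Here $\GL_{\Delta_i/k_0}(M_i)$ acts contragrediently on $M_{i^\dm}$.
\item For every $\xi\in(F^\sigma)^\times$ there is an isomorphism of $H$-modules
\[
\frg(\xi)\cong\bigoplus_{\{e,e^\dm\},\ e\ne e^\dm}\Hom_{\Delta_i}(M_i,M_{i^+})\ \oplus\bigoplus_{e=e^\dm}\Skew(M_i,\cT_{i,c/\xi}).
\]
The action of $H$ is induced by its action on the modules $M_i$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (1) follows from \S\ref{ss:local} and Proposition \ref{p:transfer} for $\Quad_c$. The same proposition identifies $H$ with the stabilizer of the pairings and forms in $\prod_i\GL_{\Delta_i/k_0}(M_i)$. The stabilizer of a perfect pairing between $M_i$ and $M_{i^\dm}$ is the graph of the contragredient isomorphism. This proves (2).

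For (3), apply Proposition \ref{p:transfer} to $\Skew_{c/\xi}(V)$ and use \eqref{gxi}. By \eqref{dihedral}, taking sources identifies the orbits of $\dm$ on arrows with the orbits of $\iota_{c/\xi}$. Fixed arrows give the second sum. If $e\ne e^\dm$, the corresponding summand consists of all pairings of multiplier $c/\xi$ on $V_i\times V_{(i^+)^\dm}$. Since $h$ pairs $V_{i^+}$ perfectly with $V_{(i^+)^\dm}$, these are the $f_x$ for $B$-linear maps $x:V_i\to V_{i^+}$ with $\theta x\theta^{-1}=\xi x$. By Proposition \ref{p:lin} they form $\Hom_{\Delta_i}(M_i,M_{i^+})$.
\end{proof}

We now make the symmetry types explicit. For $l\ge1$, let $\cT_{i,c}^{(l)}=\pi_i^{-l}\Delta_i/\pi_i^{1-l}\Delta_i$ be the $l$-th layer of $\cT_{i,c}$. It is a value module over $(D_i,\bar\delta)$. For $i$ ramified for $c$, put
\[
\epsilon_i(c)=\epsilon\,\lambda_c(b_i).
\]
This is $\pm1$ because $\lambda_c\lambda_c^*=1$. For $B=F$, formula \eqref{lambda} gives
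\begin{equation}\label{sign}
\epsilon_i(c)=\epsilon\quad\text{if }\sigma=\id,\qquad
\epsilon_i(c)=\epsilon\,\Nm_{F^\sigma/k}(c)/b_i\quad\text{if }\sigma=\zeta^{n/2}.
\end{equation}

\begin{prop}\label{p:sign}
Let $i=\iota_c(i)$.
\begin{enumerate}
\item If $i$ is unramified, then $\bar\delta$ is of the second kind, and $\cT_{i,c}^{(l)}$ is isomorphic to $D_i$ with the involution $\bar\delta$.
\item If $i$ is ramified and $\ch k\ne2$, then $\bar\delta$ is orthogonal, and $\cT_{i,c}^{(l)}$ is isomorphic to $D_i$ with the involution $(-1)^{l-1}\epsilon_i(c)\,\bar\delta$.
\end{enumerate}
\end{prop}
\begin{proof}
Multiply by $\pi_i^l$ and use Lemma \ref{l:w}. In case (1), $\cO_i$ is unramified over its ring of $*$-invariants, so we may take $\pi_i^*=\pi_i$. In case (2) we may take $\pi_i=b-b^*=(b^2-\gamma_c)/b$, which satisfies $\pi_i^*=-\pi_i$.
\end{proof}

\begin{cor}\label{c:ss}
Suppose that $\ch k\ne2$ and that $V$ is a semisimple $Z$-module. This holds under the assumptions of \cite{YY}. Then each $M_i$ is a vector space over $D_i$.
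\begin{enumerate}
\item At a fixed vertex $i$, the factor of $H$ is a Weil restriction of a classical group. This group is unitary if $i$ is unramified for $c$. Otherwise it is orthogonal if $\epsilon_i(c)=1$ and symplectic if $\epsilon_i(c)=-1$.
\item At a fixed arrow with source $i$, the summand of $\frg(\xi)$ is a space of skew-Hermitian forms of the second kind if $i$ is unramified for $c/\xi$. Otherwise it is a twisted form over $L_i$ of an exterior square if $\epsilon_i(c/\xi)=1$, and of a symmetric square if $\epsilon_i(c/\xi)=-1$.
\end{enumerate}
\end{cor}
\begin{proof}
Here $\pi_iM_i=0$, so all forms take values in the first layer. Apply Proposition \ref{p:sign} for $c$ and for $c/\xi$.
\end{proof}

Without semisimplicity, both kinds of squares can occur at a single arrow. If $M_i$ is free over $\Delta_i/\pi_i^l\Delta_i$ in the ramified case of (2), the summand has a filtration whose $l$ graded pieces are alternately exterior and symmetric squares.

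\begin{remark}\label{r:odd}
Odd orthogonal groups in characteristic $2$ need a small change. Let $B=F$, $\sigma=\id$ and $\Gamma=\Gamma^{\min}$. Suppose that the radical of $h$ has rank one and that $\mu$ takes a unit value on it. This radical is killed by $b^2-\gamma_c$, so it lies over the ramified vertex. Proposition \ref{p:transfer} does not require nondegeneracy, so Theorem \ref{th:main}(2) still holds, with one degenerate $q_i$.

The map $v\wedge v'\mapsto h(\cdot,v')v-h(\cdot,v)v'$ embeds $\wedge^2V$ in $\frg$. Its image kills the radical, and counting ranks gives $\frg=F\cdot\id\oplus\wedge^2V$. Conjugation by $\theta$ acts on $\wedge^2V$ as $c^{-1}\wedge^2\theta$. Hence
\[
\frg(\xi)\cong\{a\in F\mid\zeta(a)=\xi a\}\oplus\Skew_{(c\xi)^{-1}}(V^\vee),
\]
where $V^\vee=\Hom_F(V,F)$ carries the contragredient of $\theta$. Proposition \ref{p:transfer}, applied to $V^\vee$, decomposes the last term.
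\end{remark}

\section{Structure of the fixed point group}\label{s:str}

By Theorem \ref{th:main} we may treat one vertex $i$ at a time. We drop $i$ and $c$ from the notation.

\subsection{Residual forms}
For a $\Delta$-module $X$, let $X[l]$ be the kernel of $\pi^l$. Put
\[
\bar M_l=M[l]/(M[l-1]+\pi M[l+1]),\qquad l\ge1 .
\]
By a \emph{basis} of $M$ we mean generators $v_s$ for a decomposition $M\cong\bigoplus_s\Delta/\pi^{l_s}\Delta$. Those with $l_s=l$ give a $D$-basis of $\bar M_l$. The algebra $\cE=\End_\Delta(M)$ maps onto $\prod_l\End_D(\bar M_l)$ with nilpotent kernel $J$. So $\GL_{\Delta/k_0}(M)$ is an extension of $\prod_l\GL_{D/k_0}(\bar M_l)$ by the split unipotent group $1+J$. This settles the vertices with $i\ne i^\dm$.

From now on $i=i^\dm$. Write $q=(h,\mu)$ for the linking form $q_i$, and put $H_i=\bAut(M,q)$ and $\cF=\Quad(M,\cT)$. Each $f\in\Sesq(M,\cT)$ induces \emph{residual forms}
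\[
\bar f_l:\bar M_l\times\bar M_l\to\cT^{(l)}=\cT[l]/\cT[l-1].
\]
The forms $\bar h_l$ are nondegenerate. Indeed, if $v\in M[l]$ lies in the radical of $\bar h_l$, then $\pi^{l-1}v\in M[l]^\perp=\pi^lM$, and so $v\in M[l-1]+\pi M[l+1]$.

The map $x\mapsto f_x$ identifies $\cE$ with $\Sesq(M,\cT)$, and identifies $J$ with the forms whose residual forms all vanish. We write $[x]=[f_x]$, and $x^\dagger$ for the adjoint of $x$. Then $[x^\dagger]=[x]$ and $x^\star[y]=[x^\dagger yx]$.

Call $i$ \emph{wild} if it is ramified and $\ch k=2$. There is at most one wild vertex. If $i$ is not wild, there is $z\in\cO$ with $z+z^*=1$. If $i$ is wild, take
\begin{equation}\label{wild}
\pi=\begin{cases}b+\sqrt\gamma&\text{if }\gamma\in k^{\times2},\\ b+b^*&\text{otherwise,}\end{cases}
\qquad z=b/\pi .
\end{equation}
Then again $z+z^*=1$. So in all cases we have such a $z$ in $\pi^{-1}\cO$.

\begin{lemma}\label{l:rep}
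Let $q'=(h',\mu')\in\cF$, and suppose that $\bar h'_l$ is even. For $v\in M[l]$, the class $\mu'(v)$ has a representative in $\cT[l]$.
\end{lemma}
\begin{proof}
Lift $\mu'(v)$ to $y\in\Delta\ot K$. By evenness, $y+y^\dagger=y_1+y_1^\dagger+y_2$ with $y_1\in\pi^{-l}\Delta$ and $y_2=y_2^\dagger\in\pi^{1-l}\Delta$. Put $y'=y_1+zy_2\in\pi^{-l}\Delta$. By \eqref{z}, $y'+y'^\dagger=y+y^\dagger$. By \eqref{z} again, $y-y'\in\Gamma^{\min}(\Delta\ot K)$.
\end{proof}

\subsection{The groups $\bar H_l$}
Let $\Gamma_l$ be the image of $\Gamma(\cT)\cap\cT[l]$ in $\cT^{(l)}$. It is a form parameter. In Lemma \ref{l:rep}, the image of the representative in $\cT^{(l)}/\Gamma_l$ is well defined; call it $\bar\mu'_l(v)$.

Suppose that $\bar h'_{l-1}$ and $\bar h'_{l+1}$ are also even, where $\bar h'_0=0$. The same lemma shows that $\bar\mu'_l$ vanishes on $M[l-1]$ and on $\pi M[l+1]$. So we obtain $\bar q'_l=(\bar h'_l,\bar\mu'_l)\in\Quad(\bar M_l,\cT^{(l)},\Gamma_l)$.

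Call $l$ \emph{free} if $\bar h_{l-1}$, $\bar h_l$ and $\bar h_{l+1}$ are even. Put
\[
\bar H_l=\bAut(\bar M_l,\bar q_l)\ \text{ if $l$ is free},\qquad \bar H_l=\bAut(\bar M_l,\bar h_l)\ \text{ otherwise}.
\]
If $i$ is not wild, then every $l$ is free and $\bar q_l$ is determined by $\bar h_l$. In that case $\bar H_l$ is a Weil restriction of a unitary, orthogonal or symplectic group, with type given by Proposition \ref{p:sign}.

\begin{lemma}\label{l:split}
Let $q'\in\cF$. Then $q'\in[\cE]$ if and only if all $\bar h'_l$ are even. In that case, $q'\in[J]$ if and only if all $\bar q'_l$ vanish.
\end{lemma}
\begin{proof}
If $q'=[f]$, then $\bar q'_l=[\bar f_l]$, which gives both forward implications. Conversely, choose a basis. Define $f(v_s,v_t)$ to be $h'(v_s,v_t)$ for $s<t$ and $0$ for $s>t$. Let $f(v_s,v_s)\in\cT[l_s]$ represent $\mu'(v_s)$, using Lemma \ref{l:rep}. Then $[f]=q'$. If all $\bar q'_l$ vanish, we can take $f(v_s,v_s)\in\cT[l_s-1]$, and then all $\bar f_l$ vanish.
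\end{proof}

\subsection{The wild vertex}\label{ss:wild}
Let $i$ be wild. There is one prime of $Z'$ above $i$, and the separable extension $k'/k$ preserves \eqref{wild}. It commutes with the formation of $J$, $\bar M_l$, $\Gamma_l$ and the residual forms, since these are defined by kernels and images of linear maps. It preserves evenness, which says that $\bar h_l$ lies in the image of $f\mapsto f+f^\dagger$. After this extension $\Delta$ is a matrix algebra over $\cO$. Step 4 in the proof of Proposition \ref{p:transfer} applies to any form parameter, so it also applies to the residual forms. Statements that can be checked over $k'$ thus reduce to the case $\Delta=\cO$.

If $\gamma\in k^{\times2}$, call $l$ \emph{orthogonal} in the following two cases:
\begin{enumerate}
\item $r=0$ and $l$ is odd, except for $l=1$ when $\Gamma=\Gamma^{\max}$;
\item $r=n/2$ and $l$ is even.
\end{enumerate}
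Note that $\gamma$ is always a square when $r=n/2$, since $\lambda_c\lambda_c^*=1$.

\begin{lemma}\label{l:Gamma}
Let $i$ be wild.
\begin{enumerate}
\item Suppose $\gamma\in k^{\times2}$. If $l$ is orthogonal, then $\bar h_l$ is even and $\Gamma_l=\Gamma^{\min}(\cT^{(l)})$. Otherwise $\Gamma_l=\Gamma^{\max}(\cT^{(l)})$. So for free $l$, the group $\bar H_l$ is an orthogonal group if $l$ is orthogonal, and a symplectic group if not.
\item Suppose $\gamma\notin k^{\times2}$ and $D=L=k(\sqrt\gamma)$. Then $\Gamma_l=k\pi^{-l}\subset L\pi^{-l}=\cT^{(l)}$, except that $\Gamma_1=\cT^{(1)}$ when $\Gamma=\Gamma^{\max}$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume $\Delta=\cO$. Then $\dagger$ is trivial on $\cT^{(l)}$, whose minimal and maximal parameters are $0$ and $\cT^{(l)}$.

Let $K^+$ be the set of $\dagger$-fixed elements of $K$. It is a line over the fixed field $k\lr{b+b^*}$ of $*$. It is spanned by $1$ if $r=0$. It is spanned by $\pi^{-1}$ if $r=n/2$, since then $\omega=\sqrt\gamma/b$ and $\pi^*=\omega\pi$.

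By \eqref{z}, $\Gamma^{\min}(\cT)$ is the image of $K^+$. If $y\in K$ represents an element of $\Gamma^{\max}(\cT)$, then $y+y^\dagger\in\cO$. So $y+z(y+y^\dagger)$ lies in $K^+$ and is congruent to $y$ modulo $\pi^{-1}\cO$. Hence $\Gamma_l$ is the set of leading terms of $K^+\cap\pi^{-l}\cO$, except that $\Gamma_1=\cT^{(1)}$ for $\Gamma^{\max}$.

The element $b+b^*$ has valuation $2$ in case (1) and valuation $1$ in case (2). This gives the stated $\Gamma_l$. Finally, every $h(v,v)$ lifts to $K^+$. For orthogonal $l$, no element of $K^+$ has valuation $-l$, so $\bar h_l(v,v)=0$.
\end{proof}

\begin{theorem}\label{th:str}
Let $i$ be a fixed vertex.
\begin{enumerate}
\item The group $H_i$ is smooth if and only if all residual forms $\bar h_l$ are even. In particular $H$ is smooth if $\ch k\ne2$, and in general its smoothness is decided at the wild vertex.
\item If $H_i$ is smooth, there is an exact sequence
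\begin{equation}\label{exact}
1\to U\to H_i\to\prod_{l\ge1}\bar H_l\to1
\end{equation}
with $U$ split unipotent. It is exact on $R$-points for every $k_0$-algebra $R$.
\item If $i$ is wild and $\gamma\in k^{\times2}$, then \eqref{exact} is an exact sequence of group schemes with $U$ unipotent, whether or not $H_i$ is smooth.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) By Lemma \ref{l:split}, we must show that $H_i$ is smooth if and only if $q\in[\cE]$. By \eqref{taylor}, the differential at $1$ of the orbit map $g\mapsto g^\star q$ has image $[\cE]$.

If $q\in[\cE]$, the orbit map takes values in $[\cE]$ and is submersive, so its fibre $H_i$ is smooth. Conversely, suppose that $H_i$ is smooth. Then the map onto the orbit is smooth, so the tangent space of the orbit at $q$ is $[\cE]$. Over an algebraic closure, the orbit contains $t^2q$ for all scalars $t\ne0$. It therefore contains the punctured line through $q$, and $q\in[\cE]$.

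\smallskip
We prepare for (2) and (3) together. Let $U=H_i\cap(1+J)$. Consider the forms $q'\in\cF$ such that $\bar h'_{l-1}$, $\bar h'_l$ and $\bar h'_{l+1}$ are even for every free $l$. They form a subspace that contains $q$ and is stable under pullback. On it we have the equivariant linear map that records $\bar q'_l$ for free $l$ and $\bar h'_l$ for the other $l$. Let $\cF_1$ be its kernel. A point $g$ of $\GL_{\Delta/k_0}(M)$ maps into $\prod_l\bar H_l$ exactly when $g^\star q\in q+\cF_1$. So surjectivity in \eqref{exact} will follow from transitivity of $1+J$ on $q+\cF_1$.

\smallskip
(2) Every $l$ is free, so $\cF_1=[J]$ by Lemma \ref{l:split}. Also $q=[a]$ for some $a\in\cE$. For $m\ge1$ and $x,y\in J^m\ot R$, formula \eqref{taylor} gives
\[
(1+x)^\star(q+[y])\equiv q+[y]+[x]\pmod{[J^{m+1}]\ot R}.
\]
Taking $x=-y$ and repeating, we see that $1+J^m\ot R$ is transitive on $q+[J^m]\ot R$. The case $m=1$ gives surjectivity on $R$-points.

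Put $U_m=H_i\cap(1+J^m)$. The congruence and this transitivity identify $U_m/U_{m+1}$ with the kernel of the linear map $J^m/J^{m+1}\to[J^m]/[J^{m+1}]$. This is a vector group, so $U$ is split unipotent.

\smallskip
(3) By \S\ref{ss:wild} we may assume $\Delta=\cO$. Let $\Omega\subset q+\cF_1$ be the orbit of $q$ under $1+J$. It is smooth, and it is closed because $1+J$ is unipotent. We show that its tangent space at $q$ is $\cF_1$. Then $\Omega=q+\cF_1$. Since the map onto an orbit is faithfully flat, \eqref{exact} follows.

Choose a basis such that the submodules $M^{(l)}$, spanned by the $v_s$ with $l_s=l$, are mutually orthogonal. This is possible: the summand with the largest $l$ is nondegenerate because $\bar h_l$ is, and we can pass to its orthogonal complement.

Let $S$ be the set of $s$ such that $l_s$ is orthogonal and not free. The tangent space contains $[J]$. By Lemmas \ref{l:split} and \ref{l:Gamma}, the class of $q'\in\cF_1$ modulo $[J]$ is determined by the values $\bar\mu'_{l_s}(v_s)\in\cT^{(l_s)}\cong k$ for $s\in S$. It suffices to find, for each $s\in S$, a tangent vector whose only nonzero value is the one at $s$.

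Put $l=l_s$. Since $\bar h_l$ is even and $l$ is not free, $\bar h_{l'}$ is not even for some $l'=l\pm1$. By Lemma \ref{l:Gamma}, $l'$ is not orthogonal. Choose $v\in M^{(l')}$ with $\bar h_{l'}(v,v)\ne0$, and replace $v$ by $\pi v$ if $l'=l+1$. Then $\pi^lv=0$, and $\mu(v)$ is represented by some $y\in K$ such that $y+y^\dagger$ has valuation $1-l$. By \eqref{z} it is also represented by $z(y+y^\dagger)$, which has valuation exactly $-l$.

Let $x_1\in J$ send $v_s$ to $v$ and the other basis vectors to $0$. Put $x=x_1-x_1^\dagger$. Then $[x]=0$, so $(1+tx)^\star q=q+t^2x^\star q$ by \eqref{taylor}. Thus $\Omega$ contains the line through $q$ in the direction $x^\star q$. The map $x_1^\dagger$ vanishes on every summand other than $M^{(l')}$. So $xv_s=v$, and $x$ kills the other basis vectors indexed by $S$. Hence $x^\star q$ is the required tangent vector.
\end{proof}

\begin{exam}
Let $\ch k=2$, $B=F=k$ and $\gamma\notin k^{\times2}$. By Theorem \ref{th:main}(1), every nondegenerate linking form at the wild vertex comes from a similitude.
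\begin{enumerate}
\item Take $\Gamma=\Gamma^{\min}$ and a hyperbolic form on $M=L^m$, so that $\theta^2=\gamma$. Then $H=\bar H_1$ is smooth. It is the subgroup of $\bR_{L/k}\mathbf{Sp}_m$ that preserves a quadratic form modulo $k\subset L$. Its Lie algebra consists of the symmetric matrices over $L$ with diagonal in $k$, so $\dim H=m^2$. The Weil restrictions of the orthogonal and symplectic groups have dimensions $m^2-m$ and $m^2+m$. Thus a new type of factor appears already for automorphisms of order $2$; compare the exotic groups of \cite{CGP}.
\item The hypothesis on $\gamma$ in Theorem \ref{th:str}(3) cannot be dropped. Take $M=\cO/\pi^2\cO$ and $\mu(v)=z\pi^{-2}vv^*$. Write $g=g_1+g_2b$ with $g_1,g_2\in R[\pi]/(\pi^2)$. For $g\in H(R)$ we have $1=gg^*=g_1^2+\gamma g_2^2+\pi g_1g_2$, so $g_1g_2\equiv0\pmod\pi$. Hence $H$ has finite image in the one-dimensional group $\bar H_2=\bR_{L/k}\bm\mu_2$.
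\end{enumerate}
When $\gamma\notin k^{\times2}$ and $H_i$ is not smooth, we do not determine the image of $H_i$ in $\prod_l\bar H_l$ over $k$. Theorem \ref{th:str}(3) does apply after extending the whole setup to $k(\sqrt\gamma)$.
\end{exam}

\section{Loop Lie algebras of unitary type}\label{s:loop}

Let $k=\CC\lr{\tau}$ and $B=F$. Finite extensions of $k$ have trivial Brauer group, so $\Delta_i\cong L_i[\![\pi_i]\!]$ for all $i$. Thus Theorems \ref{th:main} and \ref{th:str} describe $(H,\frg(\xi))$ for any $\theta$ in terms of modules over power series rings.

\subsection{The case $\sigma=\zeta^{n/2}$}
We finish with the situation whose types are left open in \cite[\S4.1]{YY}. Let $V\ne0$ and $\sigma=\zeta^{n/2}$. Suppose that $\theta^{nN}=\beta\in k^\times$ and that $\nu$ is a primitive $N$-th root of unity. Put
\[
\gamma_0=\Nm_{F^\sigma/k}(c),\qquad \nu_0=\Nm_{F^\sigma/k}(\xi),\qquad \kappa=\beta/\gamma_0^N .
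\]
Then $\gamma_c=\gamma_0^2$ and $\nu=\nu_0^2$. Applying $\theta^{nN}$ to both arguments of $h$ gives $\kappa=\pm1$. The module $V$ is supported on the cycle with vertices $b_i=\gamma_0t$, where $t\in\CC$ and $t^N=\kappa$.

\begin{cor}
The shape of this cycle and the types on it are as follows.
\begin{enumerate}
\item If $N$ is odd, the shape is \textup{(VE)}. The fixed vertex gives an orthogonal group if $\epsilon\kappa=1$, and a symplectic group otherwise. The fixed arrow gives an exterior square if $\epsilon\kappa\nu_0^N=1$, and a symmetric square otherwise.
\item If $N$ is even and $\kappa=1$, the shape is \textup{(VV)}. The vertex $t=\epsilon$ gives an orthogonal group, and the vertex $t=-\epsilon$ gives a symplectic group.
\item If $N$ is even and $\kappa=-1$, the shape is \textup{(EE)}. The arrow with source $t=\epsilon/\nu_0$ gives an exterior square, and the arrow with source $t=-\epsilon/\nu_0$ gives a symmetric square.
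\end{enumerate}
\end{cor}
\begin{proof}
The involutions $\iota_c$ and $\iota_{c/\xi}$ act by $t\mapsto1/t$ and $t\mapsto1/(\nu t)$. So the fixed vertices are $t=\pm1$, and the fixed arrows have sources $t=\pm1/\nu_0$. All of these points are ramified. By \eqref{sign}, their signs are $\epsilon t$ and $\epsilon\nu_0t$ respectively. Now impose $t^N=\kappa$, note that $\nu_0^N=-1$ for even $N$, and apply Corollary \ref{c:ss}.
\end{proof}

\begin{thebibliography}{KMRT}
\bibitem[ALS]{ALS} J. Adler, J. Lansky and L. Spice, On smooth-group actions on reductive groups and spherical buildings. arXiv:2503.00183.

\bibitem[B]{B} A. Bak, {\em $K$-theory of forms}. Ann. of Math. Studies {\bf 98}, Princeton (1981).

\bibitem[C]{C} S. Cho, Group schemes and local densities of ramified hermitian lattices in residue characteristic 2, Part I. {\em Algebra Number Theory} {\bf 10} (2016).

\bibitem[CGP]{CGP} B. Conrad, O. Gabber and G. Prasad, {\em Pseudo-reductive groups}, 2nd ed. Cambridge (2015).

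\bibitem[CT]{CT} A. Cortella and J.-P. Tignol, The asymmetry of an anti-automorphism. {\em J. Pure Appl. Algebra} {\bf 167}, 175--193 (2002).

\bibitem[Her]{Her} S. Herpel, On the smoothness of centralizers in reductive groups. arXiv:1009.0354.

\bibitem[Hes]{He} W. Hesselink, Nilpotency in classical groups over a field of characteristic 2. {\em Math. Z.} {\bf 166}, 165--181 (1979).

\bibitem[J]{J} N. Jacobson, Pseudo-linear transformations. {\em Ann. of Math.} {\bf 38}, 484--507 (1937).

\bibitem[K]{K} M.-A. Knus, {\em Quadratic and Hermitian forms over rings}. Springer (1991).

\bibitem[KMRT]{KMRT} M.-A. Knus, A. Merkurjev, M. Rost and J.-P. Tignol, {\em The book of involutions}. Amer. Math. Soc. (1998).

\bibitem[KY]{KY} M. Kochetov and V. Yadav, Gradings by cyclic groups on classical simple Lie algebras in prime characteristics. arXiv:2608.05023.

\bibitem[LS]{LS} M. Liebeck and G. Seitz, {\em Unipotent and nilpotent classes in simple algebraic groups and Lie algebras}. Amer. Math. Soc. (2012).

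\bibitem[M]{M} J. Milnor, On isometries of inner product spaces. {\em Invent. Math.} {\bf 8}, 83--97 (1969).

\bibitem[R]{R} A. Ranicki, {\em High-dimensional knot theory}. Springer (1998).

\bibitem[RLYG]{RLYG} M. Reeder, P. Levy, J.-K. Yu and B. Gross, Gradings of positive rank on simple Lie algebras. {\em Transform. Groups} {\bf 17}, 1123--1190 (2012).

\bibitem[SS]{SS} T. Springer and R. Steinberg, Conjugacy classes. In {\em Lecture Notes in Math.} {\bf 131}, Springer (1970).

\bibitem[S]{S} T. Star\v{c}i\v{c}, Centralizers of elements in the orthogonal, symplectic and unitary groups. arXiv:2610.05471.

\bibitem[T]{T} H. Trotter, On $S$-equivalence of Seifert matrices. {\em Invent. Math.} {\bf 20}, 173--207 (1973).

\bibitem[V]{V} E. B. Vinberg, The Weyl group of a graded Lie algebra. {\em Math. USSR-Izv.} {\bf 10}, 463--495 (1977).

\bibitem[W]{W} G. E. Wall, On the conjugacy classes in the unitary, symplectic and orthogonal groups. {\em J. Austral. Math. Soc.} {\bf 3}, 1--62 (1963).

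\bibitem[YY]{YY} J. Yang and Z. Yun, Semilinear automorphisms of classical groups and quivers. arXiv:1910.06184.

\bibitem[Y]{Y} Z. Yun, Epipelagic representations and rigid local systems. {\em Selecta Math. (N.S.)} {\bf 22}, 1195--1243 (2016).
\end{thebibliography}

\end{document}
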